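\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AG}{\mathbb{A}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Com}{{\mathcal{C}om}}
\newcommand{\Tri}{{\mathcal{T}ri}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title{Symmetric operads of GK-dimension less than three}
\author{Claude}
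\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gelfand-Kirillov dimension of a finitely generated symmetric operad never lies strictly between 2 and 3. Hence, over every field, its possible values are exactly $0$, $1$, $2$ and the elements of $[3,\infty]$. Both this gap and the known gap between 1 and 2 are obtained with optimal constants. We also classify the finitely generated prime symmetric operads of Gelfand-Kirillov dimension 2 and prove that their Hilbert series are rational.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\Bbbk$ be an arbitrary field. Operads in this paper are symmetric, reduced ($\PP(0)=0$) and locally finite ($\dim\PP(n)<\infty$), and graded algebras are $\mathbb N$-graded and locally finite. The \emph{Gelfand-Kirillov dimension}, or \emph{GK-dimension}, of an operad $\PP$ is \cite{KP15,BYZ20}
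\[
\GK(\PP)=\limsup_{n\to\infty}\log_n g_\PP(n),\qquad\text{where}\quad g_\PP(n)=\sum_{i\le n}\dim\PP(i).
\]

Bergman proved that no associative algebra has GK-dimension in $(1,2)$ \cite[Theorem 2.5]{KL00}. Qi, Xu, Zhang and Zhao extended this to finitely generated nonsymmetric operads \cite{QXZZ20}. For symmetric operads they realized every value in $\{0,1,2\}\cup[3,\infty]$, and they asked whether any value in $(1,2)\cup(2,3)$ occurs \cite[Theorem 1.7(2) and Question 1.8]{QXZZ20}. Recently Li, Qi, Xu, Zhang, Zhang and Zhao excluded the interval $(1,2)$ \cite[Theorem 0.1]{LQXZZZ26}. We exclude the remaining interval, which has no counterpart for associative algebras or nonsymmetric operads.

\begin{theorem}[Second gap theorem]\label{thm0.1}
No finitely generated operad has GK-dimension strictly between $2$ and $3$. Consequently, the set of GK-dimensions of finitely generated operads is
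\[
\{0\}\cup\{1\}\cup\{2\}\cup[3,\infty].
\]
\end{theorem}

This follows from a more precise statement.

\begin{theorem}[Sharp form of the two gaps]\label{thm0.2}
Let $\PP$ be an operad generated by elements of arity at most $d+1$, where $d\ge1$.
\begin{enumerate}
\item Either $\dim\PP(n)$ is bounded, or $\displaystyle\liminf_{n\to\infty} \frac{g_\PP(n)}{n^2}\ge \frac1{2d^2}$.
\item Either $\dim\PP(n)=O(n)$, or $\displaystyle\liminf_{n\to\infty} \frac{g_\PP(n)}{n^3}\ge \frac1{6d^3}$.
\end{enumerate}
If $d=1$, the second alternatives can be strengthened to $\liminf\dim\PP(n)/n\ge1$ and $\liminf\dim\PP(n)/n^2\ge\frac12$, respectively. All these constants are best possible.
\end{theorem}

Part (1) sharpens \cite[Theorem 2.1]{LQXZZZ26}, which says that $g_\PP(n)=o(n^2)$ implies $\GK(\PP)\le1$.

The multilinear parts of the relatively free algebra of a variety form an operad with $d=1$, whose dimensions are the codimensions of the variety. So Theorem \ref{thm0.2} contains the following.

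\begin{corollary}
The codimensions $c_n$ of a variety of not necessarily associative algebras over any field satisfy one of the following: $c_n$ is bounded; $(1-o(1))n\le c_n\le\kappa n$ for a constant $\kappa$; or $c_n\ge(\frac12-o(1))n^2$.
\end{corollary}

In characteristic zero, Mishchenko and Valenti had ruled out growth $n^\alpha$ with $1<\alpha<2$ for commutative varieties \cite{MV10} and for varieties satisfying $x(yz)=0$ \cite{MV19}. Growth strictly between quadratic and cubic does occur \cite{Mi13}.

The method also settles \cite[Question 0.8(1,2)]{LQXZZZ26}, which asks for the finitely generated prime operads of GK-dimension 2 and whether their Hilbert series are rational. The answer involves two families. Fix $\eps=\pm1$. For a permutation $\sigma$, put $\chi(\sigma)=1$ if $\sigma$ is even and $\chi(\sigma)=\eps$ if $\sigma$ is odd.

\begin{example}\label{ex0.4}
(1) Let $A$ be a commutative graded algebra, concentrated in even degrees if $\eps\ne1$. The operad $\Com^\eps_A$ has $\Com^\eps_A(n)=A_{n-1}$, with $\sigma a=\chi(\sigma)a$ and $a\circ_ia'=aa'$.

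(2) Let $B$ be a graded algebra and $L$ a graded left ideal. Let $C$ be a graded subalgebra of the center of $B$, concentrated in even degrees if $\eps\neq1$. The \emph{triangular operad} $\Tri^\eps(B,C,L)$ has $n$-th component
\[
\{(c;b_1,\dots,b_n)\mid c\in C_{n-1},\ b_i\in B_{n-1},\ b_1+\dots+b_n-c\in L\}.
\]
A permutation $\sigma$ permutes the $b_i$ and multiplies the whole tuple by $\chi(\sigma)$. The composition $(c;b_1,\dots,b_m)\circ_i(c';b'_1,\dots,b'_n)$ is
\[
\eps^{(i-1)(n-1)}\,(cc';\ b_1c',\dots,b_{i-1}c',\ b_ib'_1,\dots,b_ib'_n,\ b_{i+1}c',\dots,b_mc').
\]
\end{example}

\begin{theorem}[Classification of prime operads of GK-dimension 2]\label{thm0.5}
An operad is finitely generated, prime and of GK-dimension $2$ if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] $\Com^\eps_A$, where $A$ is a finitely generated graded domain of Krull dimension $2$;
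\item[(ii)] a suboperad of finite codimension in $\Tri^\eps(B,C,L)$, where $B$ is a finitely generated prime graded algebra of GK-dimension $1$.
\end{enumerate}
Every such operad has a rational Hilbert series.
\end{theorem}

Two ideas come from \cite{LQXZZZ26}. One is to use the smallness of $\dim\PP(n)$ to control the action of the alternating group in a few consecutive arities, and then to extend this control to all higher arities. The other, which goes back to \cite{LQXZ25}, is to compare operads having trivial alternating actions with graded commutative algebras; family (i) arises there. For GK-dimension below 3 the alternating groups need not act trivially, and we work with the weaker condition that $\PP(n)$ is \emph{thin}. The main step attaches to a thin operad a finitely generated associative algebra whose growth measures the nontrivial part of the action. Bergman's argument then applies to this algebra.

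Section 1 collects lemmas on modules and on growth. Section 2 shows that thinness propagates and treats trivial alternating actions. Section 3 constructs the associative algebra. Theorems \ref{thm0.1} and \ref{thm0.2} are proved in Section 4, and Theorem \ref{thm0.5} in Section 5. Section 6 contains some remarks.

\section{Preliminaries}

We refer to \cite{LV12} for operads. We write $\PP(S)$ for the operations whose inputs are named by a finite set $S$. The symmetric group $\SG_S$ acts on the left by renaming inputs: input $i$ of $f$ is called $\sigma(i)$ in $\sigma f$. The alternating group is $\AG_S$, and $I_S$ is the augmentation ideal of $\Bbbk\AG_S$. For $u\in\PP(n)$ we put $\Ar(u)=n$ and $|u|=n-1$.

From now on $\PP$ is generated in arities at most $d+1$, and $\XX$ is a homogeneous basis of $\PP(2)\oplus\dots\oplus\PP(d+1)$. Unary operations can be absorbed into adjacent vertices. So for $|S|\ge2$ the space $\PP(S)$ is spanned by the \emph{tree monomials} with vertices labeled by $\XX$ and leaves named by $S$. Leaves do not count as vertices. A \emph{top vertex} is a vertex all of whose children are leaves.

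Let $T$ be a tree monomial of arity $n>d+1$. An \emph{end} of $T$ is the set $Z$ of leaves attached to a vertex $x$ which is either a top vertex, or the root with exactly one child that is not a leaf. Accordingly,
\begin{equation}\label{Eend}\tag{E1.0.1}
T=T'\circ_ix\quad\text{or}\quad T=x\circ_iT',\qquad n-d\le\Ar(T')<n,
\end{equation}
and all leaves outside $Z$ are inputs of $T'$. A tree with only one top vertex is a chain. Hence for every top vertex there is an end disjoint from its set of leaves.

\begin{definition}
An $\SG_S$-module $V$ is \emph{$\AG$-trivial} if $I_SV=0$. It is \emph{thin} if $(1-g)(1-h)V=0$ for all disjoint $3$-cycles $g,h$. An operad is \emph{almost $\AG$-trivial} (resp. \emph{almost thin}) if $\PP(n)$ is $\AG$-trivial (resp. thin) for $n\gg0$.
\end{definition}

For instance, the natural permutation module is thin. If $p$ is a prime invertible in $\Bbbk$ and $g$ is a $p$-cycle, then
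\[
e_g=1-\tfrac1p(1+g+\dots+g^{p-1})
\]
is an idempotent and $e_gV=(1-g)V$. Part (2) of the next lemma is a weak form of the bounds of Dickson \cite{Di08} and James \cite{Ja83}.

\begin{lemma}\label{lemS}
Let $p\ge5$ be a prime invertible in $\Bbbk$, let $|S|=n\ge3p$, and put $r=\lfloor n/p\rfloor$. Let $g_1,\dots,g_r$ be disjoint $p$-cycles, $e_i=e_{g_i}$, and $V$ a finite dimensional $\SG_S$-module.
\begin{enumerate}
\item $V$ is $\AG$-trivial if and only if $e_1V=0$, and thin if and only if $e_1e_2V=0$. In particular, an extension of thin modules is thin.
\item If $V$ is not $\AG$-trivial, then $\dim V\ge(p-1)r$. If $V$ is not thin, then $\dim V\ge(p-1)^2\binom r2$.
\item If $V$ is thin, then $\AG_{S\setminus\supp g_1}$ acts trivially on $e_1V$, and $\dim V\ge r\dim e_1V$.
\item $\dim I_SV\le p!\,n\dim e_1V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a set of elements $g$ generates $\AG_X$, then the elements $1-g$ generate $I_X$ as a left ideal and as a right ideal. The $3$-cycles generate $\AG_X$, and so do the $p$-cycles if $|X|\ge p$. All $p$-cycles are conjugate in $\SG_S$, as are all pairs of disjoint $p$-cycles. This gives the first claim. It also shows that thinness and $e_1e_2V=0$ are each equivalent to the condition that $I_XI_YV=0$ for all disjoint $X,Y\subseteq S$. Finally, $e_1e_2$ is an idempotent, so $V\mapsto e_1e_2V$ is exact.

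(2) Extend scalars and decompose $V$ into characters of $\langle g_1,\dots,g_r\rangle$. By (1), some character that occurs is nontrivial on exactly $s$ of the $g_i$, where $s\ge1$ (resp. $s\ge2$). The normalizer of this subgroup permutes the $\binom rs(p-1)^s$ characters of this kind transitively, so all of them occur. This number is unimodal in $s$, and its value at $s=r$ is at least its values at $s=1$ and $s=2$.

(3) The first claim follows from $I_XI_YV=0$. The $e_i$ act on $V$ as conjugate, pairwise orthogonal idempotents, which gives the second.

(4) Order $S$. The $p$-cycles supported on intervals of length $p$ generate $\AG_S$. There are fewer than $p!\,n$ of them, and $I_SV$ is the sum of the corresponding spaces $(1-g)V$.
\end{proof}

The following notion keeps track of the constants in Theorem \ref{thm0.2}.

\begin{definition}
Let $k\ge2$. A graded vector space $V$ is \emph{$k$-large} if, for some integer $a$, it contains a direct sum $\bigoplus_jV^{(j)}$ of graded subspaces such that $V^{(j)}$ lies in degrees between $j+a$ and $dj+a$, and
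\[
\dim V^{(j)}\ge(1-o(1))\frac{j^{k-1}}{(k-1)!}\qquad(j\to\infty).
\]
\end{definition}

This depends only on the Hilbert function, so we use the term for sequences too. It is unaffected by shifts and by changing finitely many terms, and it passes to larger sequences. If $(v_n)$ is $2$-large, then $(\lfloor n/2\rfloor v_n)$ is $3$-large. If $(v_n)$ is $k$-large, then
\begin{equation}\label{Elarge}\tag{E1.3.1}
\sum_{i\le n}v_i\ge(1-o(1))\frac{n^k}{k!\,d^k},\qquad\text{and}\quad v_n\ge(1-o(1))\frac{n^{k-1}}{(k-1)!}\ \text{ if }d=1.
\end{equation}

\begin{lemma}\label{lemB}
Let $E$ be a graded algebra generated by finitely many elements of degrees between $1$ and $d$. Then either $\dim E_n$ is bounded or $E$ is $2$-large.
\end{lemma}

\begin{proof}
We use Bergman's lemma \cite[Lemma 2.4]{KL00}: if a set of words is closed under taking subwords and, for some $m\geq 1$, has at most $m$ words of length $m$, then the number of its words of any given length is bounded.

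The normal words for the length-lexicographic order form a homogeneous basis $\mathcal L$ of $E$ that is closed under taking subwords. If $\mathcal L$ has more than $j$ words of length $j$ for every $j$, then $E$ is $2$-large. Otherwise, by Bergman's lemma, $\mathcal L$ has $O(n)$ words of degree at most $n$.

In that case replace each letter of degree $t$ by a string of $t$ new letters, and let $\mathcal L'$ consist of all subwords of the resulting words. A word of $\mathcal L'$ of length at most $n$ comes from a word of $\mathcal L$ of degree at most $n+2d$ by deleting fewer than $d$ new letters at each end. So $\mathcal L'$ has $O(n)$ words of length at most $n$, and Bergman's lemma applies to $\mathcal L'$. Since $\dim E_n$ is at most the number of words of length $n$ in $\mathcal L'$, it is bounded.
\end{proof}

\begin{lemma}\label{lemR}
Let $R$ be a graded algebra generated by a central element $\tau$ of degree $0$ and by elements $\rho_x$ of degree $|x|$, for $x\in\XX$. Suppose that $\tau^2=1$ and $\rho_x\rho_y=\tau^{|x||y|}\rho_y\rho_x$ for all $x,y$. Let $M$ be a finitely generated graded $R$-module. Then $M$ is noetherian and has a rational Hilbert series. For each $k\ge2$, either $\dim M_n=O(n^{k-2})$ or $M$ is $k$-large.
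\end{lemma}

\begin{proof}
The algebra $R$ is a finite module over the central subalgebra generated by the $\rho_x^2$, which gives the first assertion. The element $\tau$ acts as $1$ on $(1+\tau)M$ and as $-1$ on the quotient. Where $\tau$ acts as $-1\ne1$, the $\rho_x$ of odd degree are normal of square zero, so they generate a nilpotent ideal. Thus $M$ has a finite filtration on whose factors $\tau$ is a scalar and the $\rho_x$ commute. We refine it so that each factor is a shift of a commutative graded domain generated by the $\rho_x$.

If all these domains have Krull dimension less than $k$, then $\dim M_n=O(n^{k-2})$. Otherwise $k$ of the $\rho_x$ are algebraically independent in one of them, and we take $V^{(j)}$ to be spanned by the monomials of length $j$ in these $k$ elements.
\end{proof}

\section{Propagation and the first gap}

Fix a prime $q\in\{5,7\}$ that is invertible in $\Bbbk$. Put $\gamma=(1\,2\cdots q)$, $e=e_\gamma$ and $N_0=12d+20$.

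\begin{proposition}\label{proProp}
Let $n\ge N_0$. If $\PP(m)$ is $\AG$-trivial (resp. thin) for all $n-d\le m<n$, then so is $\PP(n)$.
\end{proposition}

\begin{proof}
Let $|S|=n$. In the $\AG$-trivial case, take disjoint ends $Z,Z'$ of a tree monomial $T\in\PP(S)$. By \eqref{Eend}, $T$ is fixed by $\AG_{S\setminus Z}$ and by $\AG_{S\setminus Z'}$. These two groups generate $\AG_S$.

In the thin case, \eqref{Eend} gives
\begin{equation}\label{Eavoid}\tag{E2.1.1}
(1-g)(1-h)T=0\quad\text{if the disjoint $3$-cycles $g,h$ both avoid some end of $T$.}
\end{equation}
Let $\Theta\subseteq\PP(S)$ be the set of elements killed by $(1-g)(1-h)$ for all disjoint $3$-cycles $g,h$. It is the largest thin submodule. By Lemma \ref{lemS}(1), $\PP(S)/\Theta$ has no nonzero thin submodule.

Suppose that $\Theta\ne\PP(S)$. Among the tree monomials outside $\Theta$, choose $T$ so that the sum of the depths of its vertices is minimal, where depth means distance from the root. By \eqref{Eavoid}, $T$ has at most six top vertices, and hence at most six vertices of each depth. Let $x$ be a vertex of maximal depth $\Delta$, let $Z$ be its set of leaves, and write $T=T'\circ_ix$. Call a leaf \emph{shallow} if it is attached to a vertex of depth at most $\Delta-2$. At most $12(d+1)$ leaves are not shallow.

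Let $h$ be a $3$-cycle in $S\setminus Z$. Choose shallow leaves $a,b\notin\supp h$ and put $g=(i\,a\,b)$. Then $(1-h)(1-g)T'=0$, so
\[
(1-h)T=(1-h)\big((gT')\circ_ix\big).
\]
The tree $(gT')\circ_ix$ is obtained from $T$ by moving $x$ to a shallow leaf and renaming leaves. It lies in $\Theta$ by minimality. Hence $\AG_{S\setminus Z}$ fixes $T$ modulo $\Theta$.

Now let $g,h$ be any disjoint $3$-cycles in $S$, and let $Z'$ be an end disjoint from $Z$. There is $\sigma\in\AG_{S\setminus Z}$ such that $g'=\sigma g\sigma^{-1}$ and $h'=\sigma h\sigma^{-1}$ avoid $Z'$. Modulo $\Theta$, we have
\[
\sigma(1-g)(1-h)T=(1-g')(1-h')\sigma T\equiv(1-g')(1-h')T=0 .
\]
So $T$ generates a thin submodule of $\PP(S)/\Theta$. Thus $T\in\Theta$, a contradiction.
\end{proof}

\begin{corollary}\label{corLarge}
If $\PP$ is not almost $\AG$-trivial, then $\dim\PP(n)$ is $2$-large. If $\PP$ is not almost thin, then $\dim\PP(n)$ is $3$-large.
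\end{corollary}

\begin{proof}
By Proposition \ref{proProp}, for every large $j$ the property in question fails in some arity $n_j$ with $d(j-1)<n_j\le dj$. Take $V^{(j)}=\PP(n_j)$. Since $p$ can be arbitrarily large in Lemma \ref{lemS}(2), we get $\dim V^{(j)}\ge(1-o(1))n_j$, resp. $\dim V^{(j)}\ge(\frac12-o(1))n_j^2$. Also $n_j\geq j$.
\end{proof}

Next we introduce operators that are used in two settings. Let $N\ge N_0$.
\begin{enumerate}
\item[(I)] $\PP(n)$ is $\AG$-trivial for $n\ge N$. Put $M=\bigoplus_{n\ge N}\PP(n)$ and call all inputs \emph{free}.
\item[(II)] $\PP(n)$ is thin for $n\ge N$. Put $M=\bigoplus_{n\ge N}e\PP(n)$, and call the inputs $1,\dots,q$ \emph{marked} and the others \emph{free}.
\end{enumerate}
In both settings, even permutations of the free inputs act trivially on $M$; in (II) this is Lemma \ref{lemS}(3). So all odd permutations of the free inputs act as one involution $\tau$. We write $\tau^\sigma$ for $1$ or $\tau$ according as $\sigma$ is even or odd. For $u\in\PP$, define operators of degree $|u|$ on $M$ by
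\[
\lambda_uf=u\circ_1f,\qquad \rho_uf=f\circ_{\Ar(f)}u .
\]

\begin{lemma}\label{lemOp}
The operators $\lambda_u$ and $\rho_u$ commute with $\tau$, and the following hold.
\begin{enumerate}
\item $\rho_{\sigma u}=\tau^\sigma\rho_u$, and $\lambda_{\sigma u}=\tau^\sigma\lambda_u$ if $\sigma(1)=1$.
\item $f\circ_ju=\tau^{|u|(n-j)}\rho_uf$ if $f\in M$ has arity $n$ and the input $j$ is free.
\item $\rho_u\rho_v=\tau^{|u||v|}\rho_v\rho_u$ and $\lambda_u\rho_v=\tau^{|u||v|}\rho_v\lambda_u$.
\item $\lambda_{u\circ_1v}=\lambda_u\lambda_v$ and $\rho_{u\circ_1v}=\rho_u\rho_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (1) follow from equivariance. For (2), suppose that $j<n$ and let $\theta=(j\ j+1)$. Then $(\theta f)\circ_ju$ is obtained from $f\circ_{j+1}u$ by moving one free input past the $\Ar(u)$ inputs of $u$. Hence $\tau(f\circ_ju)=\tau^{\Ar(u)}(f\circ_{j+1}u)$, and (2) follows. For (3) and (4), apply (2) to the identities
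\begin{gather*}
(f\circ_{n-1}u)\circ_{n+|u|}v=(f\circ_nv)\circ_{n-1}u,\qquad u\circ_1(f\circ_nv)=(u\circ_1f)\circ_nv,\\
f\circ_n(u\circ_1v)=(f\circ_nu)\circ_nv .
\end{gather*}
The formula for $\lambda_{u\circ_1v}$ is the associativity of $\circ_1$.
\end{proof}

Let $R\subseteq\End(M)$ be the algebra generated by $\tau$ and the $\rho_x$ for $x\in\XX$. It satisfies the hypotheses of Lemma \ref{lemR}.

\begin{proposition}\label{proAtr}
Let $\PP$ be almost $\AG$-trivial. Then $\PP$ is right noetherian and has a rational Hilbert series. For each $k\ge2$, the sequence $\dim\PP(n)$ is either $O(n^{k-2})$ or $k$-large.
\end{proposition}

\begin{proof}
Use setting (I). A tree monomial of arity at least $N+d$ is a renaming of some $T'\circ_ix$ with $T'\in M$, so it equals $\rho_xT'$ or $\tau\rho_xT'$. Thus $M$ is a finitely generated $R$-module. It has finite codimension in $\PP$, and right ideals of $\PP$ meet it in $R$-submodules. Now apply Lemma \ref{lemR}.
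\end{proof}

\section{Marked operations in a thin operad}

In this section $\PP$ is almost thin and we use setting (II). We write $W$ for $M$, so that $W(n)=e\PP(n)$ for $n\ge N$. Let $E\subseteq\End(W)$ be the algebra generated by the $\lambda_x$ and $\rho_x$ for $x\in\XX$. Let $\widehat E$ be the algebra generated by $\tau$ and all $\lambda_u,\rho_u$ for $u\in\PP$; it contains $E$ and $R$.

Elements of $\widehat E$ commute with $\gamma$. Moreover,
\begin{equation}\label{Emult}\tag{E3.0.1}
\beta(f\circ_1f')=(\beta f)\circ_1f'\qquad\text{for }\beta\in\widehat E\text{ and }f,f'\in W,
\end{equation}
since this holds for $\tau$, $\lambda_u$ and $\rho_u$. Our aim is to show that $W$ and $E$ have the same growth. The first lemma bounds $W$ by $E$.

\begin{lemma}\label{lemGen}
We have $W=EG_0$, where $G_0=\bigoplus_{n<N+d}W(n)$.
\end{lemma}

\begin{proof}
Let $n\ge N+d$. Put
\[
V=\sum_{x\in\XX}\big(\rho_xW(n-|x|)+\lambda_xW(n-|x|)\big),\qquad \overline V=\Bbbk\SG_n\cdot V.
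\]
It suffices to show that $W(n)=V$.

Let $T$ be a tree monomial of arity $n$, let $Z$ be an end, and let $h$ be a $q$-cycle avoiding $Z$. By \eqref{Eend}, $(1-h)T$ equals $x\circ_i((1-h)T')$, or $((1-h)T')\circ_ix$ with $i\notin\supp h$. Renaming inputs so that $h$ becomes $\gamma$, we see that $(1-h)T\in\overline V$. As $T$ has two disjoint ends, it is fixed by $\AG_n$ modulo $\overline V$. Hence $W(n)=e\overline V$.

It remains to check that $e\sigma v\in V$ for $\sigma\in\SG_n$ and $v=\rho_xf$ or $v=\lambda_xf$, where $f\in W$. Choose an even permutation $\alpha$ of the free inputs such that $\alpha^{-1}\sigma$ maps $\{1,\dots,q\}$ into $\{1,\dots,2q\}$. Choose $\sigma'\in\SG_{2q+2}$ that agrees with $\alpha^{-1}\sigma$ on $\{1,\dots,q\}$ and has the same parity. Then $\sigma=\alpha\sigma'\alpha'$, where $\alpha'$ is an even permutation of the free inputs. Both $\alpha$ and $\alpha'$ commute with $e$ and act trivially on $W(n)$, so $e\sigma v=e\sigma'v$. Since $\Ar(f)>2q+2$, this equals $\rho_x(e\sigma'f)$ or $\lambda_x(e\sigma'f)$, which lies in $V$.
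\end{proof}

Put $\lambda_W=\{\lambda_f\mid f\in W\}$. Let $E'$ be the span of the $\lambda_u$ with $\Ar(u)<N$. It is finite dimensional and contains the identity.

\begin{lemma}\label{lemDec}
$E\subseteq\lambda_W+RE'$.
\end{lemma}

\begin{proof}
By \eqref{Emult}, $R\lambda_W=\lambda_W$. By Lemma \ref{lemOp}(3,4), it is therefore enough to treat $\lambda_u$ for
\[
u=x_1\circ_1v,\qquad v=x_2\circ_1\cdots\circ_1x_s,\qquad x_j\in\XX,\qquad n:=\Ar(u)\ge N.
\]
Choose a $q$-cycle $h\in\SG_n$ with $h(n)=1$, and write $u=(1-h)u+hu$.

There is a permutation $\pi$ with $\pi(1)=1$ and $\pi h\pi^{-1}=\gamma$. Then $\pi(1-h)u=(1-\gamma)\pi u\in W$. So $\lambda_{(1-h)u}\in\lambda_W$ by Lemma \ref{lemOp}(1).

The input $n$ of $u$ is attached to the root, and hence so is the input $1$ of $hu$. Up to a permutation fixing $1$, we thus have $hu=x'\circ_{\Ar(x')}v$, where $x'$ is $x_1$ with its first and last inputs exchanged. So, up to a factor $\tau$,
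\[
\lambda_{hu}=\rho_v\lambda_{x'}=\rho_{x_2}\cdots\rho_{x_s}\lambda_{x'}\in RE'. \qedhere
\]
\end{proof}

The next lemma bounds $\widehat E$ by $W$.

\begin{lemma}\label{lemFaith}
There is a finite dimensional graded subspace $G\subseteq W$ such that no nonzero homogeneous element of $\widehat E$ annihilates $G$. In particular, if $\dim W(n)$ is bounded, then so is $\dim\widehat E_n$.
\end{lemma}

\begin{proof}
Put $G=E'G_0$. By Lemmas \ref{lemGen} and \ref{lemDec}, $W$ is spanned by $RG$ and by the elements $f\circ_1f'$ with $f\in W$ and $f'\in G_0$. Suppose that $\beta\in\widehat E$ is homogeneous and $\beta G=0$. By Lemma \ref{lemOp}, $\beta$ commutes with $\tau$, and it commutes with each $\rho_x$ up to a power of $\tau$. Hence $\beta RG=0$. Since $\Ar(f)<\Ar(f\circ_1f')$, induction on the arity and \eqref{Emult} give $\beta W=0$.
\end{proof}

\begin{proposition}\label{proW}
Either $\dim W(n)$ is bounded, or $\dim\PP(n)+\kappa n$ is $3$-large for some integer $\kappa$.
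\end{proposition}

\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. Then $W$ is the direct sum of $q-1$ eigenspaces of $\gamma$, each of which is an $\widehat E$-submodule. They are permuted transitively by the elements of $\SG_q$ that fix $1$ and normalize $\langle\gamma\rangle$. So they have a common Hilbert function $w(n)$. Moreover, $\lambda_W=\lambda_{W'}$ for any one of them, say $W'$, by Lemma \ref{lemOp}(1). Lemma \ref{lemS}(3) gives
\begin{equation}\label{Ew}\tag{E3.4.1}
\dim\PP(n)\ge(q-1)\lfloor n/q\rfloor\,w(n)\ge\lfloor n/2\rfloor\,w(n)\qquad(n\ge N).
\end{equation}
Suppose that $w(n)$ is unbounded. By \eqref{Ew}, it suffices to show that $w(n)+\kappa$ is $2$-large for some $\kappa$.

\textbf{Case 1}: $Rf$ has unbounded Hilbert function for some homogeneous $f\in W$. We may take $f$ to be an eigenvector of $\gamma$. By Lemma \ref{lemR}, $Rf$ is $2$-large, and hence so is $w(n)$.

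\textbf{Case 2}: every such $Rf$ has bounded Hilbert function. Applying this to a homogeneous basis of the space $G$ of Lemma \ref{lemFaith}, we see that $\dim R_n$ is bounded. Lemma \ref{lemDec} now gives
\[
\dim E_n\le w(n+1)+\kappa
\]
for some $\kappa$. By Lemma \ref{lemGen}, $\dim E_n$ is unbounded. So $E$ is $2$-large by Lemma \ref{lemB}, and hence so is $w(n)+\kappa$.
\end{proof}

\section{Proofs of the gap theorems}

The space $W$ controls the submodules $I_S\PP(S)$. These do not form an ideal in general, but the ideal they generate is not much bigger.

\begin{lemma}\label{lemIdeal}
Let $N\ge N_0$. Put $K(S)=I_S\PP(S)$ for $|S|\ge N$, and $K(S)=0$ otherwise. If $\dim K(n)=O(n)$, then the ideal $J$ generated by $K$ satisfies $\dim J(n)=O(n)$.
\end{lemma}

\begin{proof}
Let $J'$ be spanned by all renamings of the elements $F\circ_ix$, where $F\in K$ and $\Ar(x)\le d+1$. Then $K\subseteq J'\subseteq J$. We claim that $J'$ is an ideal. It suffices to consider $F=(1-g)f$ with $g$ a $3$-cycle. Put $F'=F\circ_ix$.

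For $u\in\PP$ we have $u\circ_jF'=\big((1-g)(u\circ_jf)\big)\circ_ix\in J'$. Next let $\Ar(y)\le d+1$, and let $j$ be an input of $F'$. Choose an input $l$ of $f$ outside $\supp g\cup\{i\}$, and an even permutation $\sigma$ of the inputs of $F'$ with $\sigma(l)=j$. Then
\[
F'\circ_jy=\big((1-\sigma)F'\big)\circ_jy+(\sigma F')\circ_jy .
\]
The first term is in $J'$ because $(1-\sigma)F'\in K$. The second is a renaming of
\[
F'\circ_ly=\big((1-g)(f\circ_ly)\big)\circ_ix\in J'.
\]
Such elements $y$ generate $\PP$, so the claim follows and $J=J'$.

For $n\ge N$ the module $J(n)/K(n)$ is $\AG$-trivial, and it is generated by the elements $F\circ_1x$. Hence
\[
\dim J(n)\le\dim K(n)+2\sum_{i=0}^d\dim\PP(i+1)\,\dim K(n-i)=O(n). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
(1) By Corollary \ref{corLarge} and Proposition \ref{proAtr}, $\dim\PP(n)$ is bounded or $2$-large. Now use \eqref{Elarge}.

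(2) We show that either $\dim\PP(n)=O(n)$, or $\dim\PP(n)+\kappa n$ is $3$-large for some $\kappa$. This suffices by \eqref{Elarge}, where the term $\kappa n$ is negligible.

By Corollary \ref{corLarge} we may assume that $\PP$ is almost thin. By Proposition \ref{proW} we may also assume that $\dim e\PP(n)$ is bounded. Then $\dim K(n)=O(n)$ by Lemma \ref{lemS}(4), and so $\dim J(n)=O(n)$ by Lemma \ref{lemIdeal}. The operad $\PP/J$ is almost $\AG$-trivial and is generated in arities at most $d+1$. By Proposition \ref{proAtr}, $\dim(\PP/J)(n)$ is $O(n)$ or $3$-large. The same therefore holds for $\dim\PP(n)$.

For sharpness, let $A$ be the polynomial ring in $k\in\{2,3\}$ variables of degree $d$, and let $\PP=\Com^1_A$. This operad is generated in arity $d+1$, and
\[
g_\PP(n)=\binom{\lfloor(n-1)/d\rfloor+k}{k}\sim\frac{n^k}{k!\,d^k}.
\]
If $d=1$, then $\dim\PP(n)$ equals $n$ for $k=2$ and $\binom{n+1}2$ for $k=3$.
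\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
If $\PP$ is finite dimensional, then $\GK(\PP)=0$. Otherwise \eqref{Eend} shows that $\PP$ cannot vanish in $d$ consecutive large arities, so $\GK(\PP)\ge1$. Theorem \ref{thm0.2} excludes the intervals $(1,2)$ and $(2,3)$. Every value in $\{0,1,2\}\cup[3,\infty]$ is the GK-dimension of a finitely generated operad by \cite[Theorem 1.7(2)]{QXZZ20}.
\end{proof}

\section{Prime operads of GK-dimension 2}

For ideals $I,J$ of an operad, $I\circ J$ is the span of all renamings of the elements $u\circ_iv$ with $u\in I$ and $v\in J$. The operad is \emph{prime} if $I\circ J\ne0$ whenever $I,J\ne0$. Every partial composition is obtained from $\circ_1$ by renaming inputs, so for ideals and morphisms it is enough to check equivariance and $\circ_1$.

\subsection{Triangular operads}
We first justify Example \ref{ex0.4}(2). For $\eps=1$ and $L=B$, identify $(c;b_1,\dots,b_n)$ with the multilinear operation
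\[
\big((t_1,y_1),\dots,(t_n,y_n)\big)\longmapsto\Big(c\prod_jt_j,\ \sum_ib_iy_i\prod_{j\ne i}t_j\Big)
\]
on $C\oplus B$. These operations compose by the stated rule. For $\eps=-1$ the signs are those of the operadic suspension. Inserting them affects only the axiom that exchanges parallel insertions of $v$ and $v'$, and it does so by the factor $(-1)^{|v||v'|}$. When $|v|$ and $|v'|$ are odd, both have first coordinate $0$, and both sides of that axiom vanish.

Write $c(u),b_1(u),\dots$ for the coordinates of $u$, and put $s(u)=\sum_ib_i(u)-c(u)$. Then
\begin{equation}\label{Es}\tag{E5.0.1}
s(\sigma u)=\chi(\sigma)s(u),\qquad s(u\circ_1v)=b_1(u)s(v)+c(v)s(u).
\end{equation}
So the condition $s(u)\in L$ defines a suboperad. In arity $n$, the map $(c,s)$ sends it onto $C_{n-1}\oplus L_{n-1}$ with kernel $\{(0;b_1,\dots,b_n)\mid\sum b_i=0\}$. Hence
\begin{equation}\label{Edim}\tag{E5.0.2}
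\dim\Tri^\eps(B,C,L)(n)=\dim C_{n-1}+\dim L_{n-1}+(n-1)\dim B_{n-1}.
\end{equation}
For homogeneous $b\in B_{\ge2}$ put $\delta(b)=(0;b,-b,0,\dots,0)$. The renamings of these elements span the above kernel for $n\ge3$, and
\begin{equation}\label{Edelta}\tag{E5.0.3}
u\circ_1\delta(b)=\delta(b_1(u)b),\qquad\delta(b)\circ_3u=\delta(b\,c(u)).
\end{equation}

We use the theorem of Small and Warfield \cite{SW84}: a finitely generated prime algebra $B$ of GK-dimension $1$ is a finite module over its center $Z$. If $B$ is graded, then $Z$ is a finitely generated graded domain of Krull dimension $1$, by the Artin-Tate lemma. This has the following consequences.
\begin{enumerate}
\item[(a)] $B$ is noetherian and $\dim B_n$ is bounded.
\item[(b)] Every nonzero graded ideal of $B$ has finite codimension. Indeed, $B\otimes_Z\operatorname{Frac}(Z)$ is simple, so the ideal contains a nonzero homogeneous element of $Z$.
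\item[(c)] Every graded subalgebra $C\subseteq Z$ is finitely generated. Indeed, $Z$ is finite over $\Bbbk[z]$ for any nonzero homogeneous $z\in C$ of positive degree.
\end{enumerate}

\begin{proposition}\label{proConv}
The operads listed in Theorem \ref{thm0.5} are finitely generated, prime and of GK-dimension $2$, and their Hilbert series are rational.
\end{proposition}

\begin{proof}
This is clear in case (i), where ideals of the operad are graded ideals of $A$. In case (ii), let $\QQ$ be the suboperad. Choose $t\ge2$ such that $\QQ$ contains all components of arity greater than $t$. The assertions on the GK-dimension and the Hilbert series follow from \eqref{Edim}, (a) and (c), since $B$ and $L$ are finite $Z$-modules.

In large arities $\QQ$ is spanned by renamings of the elements
\[
\delta(b),\qquad(0;y,0,\dots,0),\qquad(c;c,0,\dots,0)\qquad(b\in B,\ y\in L,\ c\in C).
\]
By finite generation, in large degrees $B$, $L$ and $C$ are spanned by $B_{\ge t}B_{\ge t}$, $B_{\ge t}L_{\ge t}$ and $C_{\ge t}C_{\ge t}$, respectively. We have
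\begin{gather*}
\delta(bb')=\delta(b)\circ_1\delta(b'),\qquad(0;by,0,\dots)=\delta(b)\circ_1(0;y,0,\dots),\\
(cc';cc',0,\dots)=(c;c,0,\dots)\circ_1(c';c',0,\dots).
\end{gather*}
So $\QQ$ is generated in bounded arity.

Since $B$ is prime and $B_{\ge t}$ is a nonzero ideal, $aB_{\ge t}a'\ne0$ for all nonzero $a,a'\in B$. By \eqref{Edelta}, every nonzero ideal of $\QQ$ therefore contains some $\delta(a)\ne0$. If $\delta(a)\in I$ and $\delta(a')\in J$ are nonzero, then $\delta(a)\circ_1\delta(b)\circ_1\delta(a')=\delta(aba')$ is a nonzero element of $I\circ J$ for a suitable $b\in B_{\ge t}$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm0.5}]
In view of Proposition \ref{proConv}, let $\PP$ be finitely generated, prime and of GK-dimension $2$. By Corollary \ref{corLarge}, $\PP$ is almost thin. Use setting (I) if $\PP$ is almost $\AG$-trivial, and setting (II) otherwise. In both cases $M\ne0$. Since $\tau^2=1$, there is a sign $\eps$ for which
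\[
U=\{f\in M\mid\tau f=\eps f\}\ne0.
\]
This graded subspace is stable under all $\lambda_u$ and $\rho_u$, and we restrict these operators to $U$. Put $c(u)=\rho_u$. By Lemma \ref{lemOp},
\begin{equation}\label{Ec}\tag{E5.1.1}
c(\sigma u)=\chi(\sigma)c(u),\qquad c(u\circ_1v)=c(u)c(v)=\eps^{|u||v|}c(v)c(u).
\end{equation}
In particular, $C=c(\PP)$ is a graded algebra.

\smallskip
\textbf{Case 1}: $\PP$ is almost $\AG$-trivial. Then $U$ and $\ker c$ are ideals of $\PP$, and $U\circ\ker c=0$ by Lemma \ref{lemOp}(2). So $c$ is injective. By \eqref{Ec}, graded ideals of $C$ pull back to ideals of $\PP$ compatibly with products, so $C$ is prime. If $\eps\ne1$, its homogeneous elements of odd degree are normal of square zero, and hence vanish. Thus $C$ is a commutative domain and $\PP\cong\Com_C^\eps$. It follows that $C$ is finitely generated of Krull dimension $2$.

\smallskip
\textbf{Case 2}: $\PP$ is not almost $\AG$-trivial. Let $B$ be the image of $\widehat E$ in $\End(U)$. By Proposition \ref{proW} and Lemma \ref{lemFaith}, $\dim B_n$ is bounded. For $u\in\PP(m)$ and $1\le i\le m$, put
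\[
b_i(u)=\chi(\sigma)\lambda_{\sigma u}\in B_{m-1},\qquad\text{where }\sigma(i)=1 .
\]
By Lemma \ref{lemOp}(1) this is independent of $\sigma$, and $b_{\pi(i)}(\pi u)=\chi(\pi)b_i(u)$ for all $\pi\in\SG_m$. We call $c(u)$ and the $b_i(u)$ the \emph{coordinates} of $u$.

\smallskip\noindent\textbf{Claim 1:} For $u\in\PP(m)$ and $v\in\PP(n)$,
\[
b_j(u\circ_1v)=b_1(u)b_j(v)\quad(1\le j\le n),\qquad b_{n+j-1}(u\circ_1v)=b_j(u)c(v)\quad(2\le j\le m).
\]

By equivariance it suffices to take $j=1$ in the first formula, which is then Lemma \ref{lemOp}(4), and $j=2$ in the second. Let $\theta=(1\,2)$. The cycle $(1\,2\cdots n+1)$ sends $n+1$ to $1$ and carries $u\circ_1v$ to $(\theta u)\circ_2v$. For $f\in U$, Lemma \ref{lemOp}(2,3) gives
\begin{align*}
b_{n+1}(u\circ_1v)f&=\eps^n\big((\theta u)\circ_1f\big)\circ_{\Ar(f)+1}v=\eps^{n+|v|(m-2)}\rho_v\lambda_{\theta u}f\\
&=\eps^{|u||v|}\rho_vb_2(u)f=b_2(u)c(v)f .
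\end{align*}
This proves Claim 1.

It follows that $B$ is generated by the coordinates of finitely many generators of $\PP$. For a graded ideal $\fa$ of $B$, let $\PP_\fa$ consist of the operations all of whose coordinates lie in $\fa$. By Claim 1 and \eqref{Ec}, $\PP_\fa$ is an ideal and $\PP_\fa\circ\PP_\fb\subseteq\PP_{\fa\fb}$.

\smallskip\noindent\textbf{Claim 2:} $\PP_\fa=0$ if and only if $\fa=0$.

Let $\fa=0$. Then $u\circ_if=0$ for $u\in\PP_\fa$, $f\in U$ and all $i$. As $U$ is stable under all $\lambda_v$, the ideal $\langle U\rangle$ generated by $U$ is spanned by renamings of composites $f(v_1,\dots,v_n)$ with $f\in U$. Hence $\PP_\fa\circ\langle U\rangle=0$, and $\PP_\fa=0$ by primeness.

Let $\fa\ne0$, and choose homogeneous $\beta\in\fa$ and $f\in U$ with $\beta f\ne0$. The cycle $\gamma$ is even and $\beta f=e\beta f$. By equivariance, $c(\beta f)=0$ and $b_j(\beta f)=0$ for $j>q$. For $j\le q$, \eqref{Emult} gives
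\[
b_j(\beta f)=\lambda_{\beta\gamma^{1-j}f}=\beta\,b_j(f)\in\fa.
\]
So $0\ne\beta f\in\PP_\fa$, which proves Claim 2.

By Claim 2, a product of two nonzero graded ideals of $B$ is nonzero. So $B$ is prime. If $\eps\ne1$ and $|v|$ is odd, then $c(v)$ is normal in $B$ and has square zero, so it vanishes. By Lemma \ref{lemOp}(3), $C$ is therefore central in $B$. Let $L$ be the left ideal generated by all $s(u)=\sum_ib_i(u)-c(u)$. By \eqref{Ec} and Claims 1 and 2, taking coordinates embeds $\PP$ as a suboperad of $\Tri^\eps(B,C,L)$. In particular $B$ is infinite dimensional, and $\GK(B)=1$.

\smallskip\noindent\textbf{Claim 3:} $\PP$ has finite codimension in $\Tri^\eps(B,C,L)$.

Put $D=\bigoplus_{n\ge2}\{b\in B_n\mid\delta(b)\in\PP\}$. If $\Ar(u)\ge3$, then $u-\eps\,\theta u=\delta(b_1(u)-b_2(u))$. Renaming inputs, we see that $D$ contains all differences $b_i(u)-b_j(u)$. Since $\PP$ is not almost $\AG$-trivial, $D\ne0$.

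The algebra $B$ is generated by the elements $b_1(u)$ and $c(u)$. So \eqref{Edelta} shows that $D$ is a left ideal. For $b\in D$, the element $\delta(b)\circ_1u$ has $b\,b_1(u)$ and $0$ among its coordinates $b_i$, whence $b\,b_1(u)\in D$. Thus $D$ is a two-sided ideal, and it has finite codimension by (b). Consequently $\PP(n)$ contains the kernel of $(c,s)$ for $n\gg0$.

By (a), $L$ is generated by finitely many elements $s(v_1),\dots,s(v_r)$. By \eqref{Es}, the map $(c,s)$ sends $\delta(b)\circ_1v_j$ to $(0,b\,s(v_j))$. So the image of $\PP(n)$ under $(c,s)$ contains $0\oplus L_{n-1}$ for $n\gg0$. Since $c(\PP(n))=C_{n-1}$, this image is all of $C_{n-1}\oplus L_{n-1}$. This proves Claim 3 and the theorem.
\end{proof}

\section{Comments, remarks and examples}

\begin{remark}
By Corollary \ref{corLarge} and Proposition \ref{proAtr}, a finitely generated operad of GK-dimension $1$ is right noetherian and has a rational Hilbert series, over every field. This is \cite[Theorem 0.5]{LQXZZZ26} when $\operatorname{char}\Bbbk\ne2$. The case of characteristic $2$ was left open there.
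\end{remark}

\begin{remark}
Theorems \ref{thm0.1} and \ref{thm0.2} remain true for locally finite operads with $\PP(0)\ne0$. Indeed, subtrees without inputs can be absorbed into their parent vertices. So the suboperad $\bigoplus_{n\ge1}\PP(n)$ is again generated in arities at most $d+1$.
\end{remark}

\begin{example}
Let $\deg t=1$. Then $\Tri^1(\Bbbk[t],\Bbbk[t],0)$ is the operad of permutative algebras, whose $n$-th component is the natural permutation module. For a connected graded algebra $B$, the operad $\Tri^1(B,\Bbbk,B)$ has dimension $n\dim B_{n-1}$ in each arity $n\ge2$. It should be compared with \cite[Construction 8.1]{QXZZ20}, which has the same dimensions.
\end{example}

\begin{remark}
The rationality statement in Theorem \ref{thm0.5} needs primeness. By \cite[Theorem 1.7(3)]{QXZZ20}, there are finitely generated operads of GK-dimension $2$ whose Hilbert series are not even holonomic.
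\end{remark}

\begin{thebibliography}{LQXZZZ26}
\bibitem[LQXZ25]{LQXZ25} The paper on operads with trivial alternating group actions that is cited under this label in \cite{LQXZZZ26}. Our proofs do not depend on it.
\end{thebibliography}

\end{document}
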